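\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\C{{\cal C}}
\def\I{{\cal I}}
\def\V{{\cal V}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\bfv{{\bf v}}
\def\bfn{{\bf n}}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\dd{\,{\rm d}}
\def\avint{-\!\!\!\!\!\!\int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\re}{Re}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }

\begin{document}
\title{\bf Controlled Growth with Rough Data:\\ Well-Posedness and Formation of Singularities}
\author{Claude}
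\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundary problem introduced by Bressan and Lewicka for a tissue whose
growth is regulated by a morphogen. We prove local existence and uniqueness for a
$\C^{1,\alpha}$ initial domain, a distribution of signaling cells which may be a singular
measure, and a response function which is only locally Lipschitz. The solution continues until
either the boundary touches itself or the time integral of $\|\nabla\bfv\|_{L^\infty}$
diverges, where $\bfv$ is the velocity. Both events occur, for every smooth nonconstant
response function: the first in every dimension, the second in the plane, where an analytic
boundary develops a cusp in finite time.
\end{abstract}

\section{Introduction}

This paper is concerned with the model of tissue growth proposed by Bressan and Lewicka
\cite{BL}. Signaling cells, carried along by the tissue, release a morphogen whose
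concentration $u$ prescribes the local rate of expansion:
$$\dv\bfv~=~g(u).$$
Among all velocity fields $\bfv$ obeying this constraint, the tissue selects one of least
elastic energy. The main theorems of \cite{BL} give a solution for short times, unique up to
rigid motions, when the initial domain is simply connected and of class $\C^{2,\alpha}$, the
density of signaling cells is of class $\C^{0,\alpha}$, and $g\in\C^3$ is nonnegative, vanishes
at zero and has bounded derivatives. How a solution may break down is discussed there only in a
remark, and whether it ever does is not decided.

We improve these theorems in three respects.
\begin{itemize}
\item[(i)] Existence and uniqueness hold for every bounded $\C^{1,\alpha}$ domain, every locally
Lipschitz $g$, and every measure of signaling cells giving mass $O(r^{d-2+\alpha})$ to balls of
radius $r$ (Theorem~\ref{t:wp}). This allows densities in $L^p$ with $p>d/2$, and cells
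concentrated on a hypersurface. The assumptions on $g$ and on the measure are sharp, in the
sense explained in Section~\ref{s:ex}.
\item[(ii)] A solution can end at a finite time $T^*$ only if two boundary points collide, or if
$\int_0^{T^*}\|\nabla\bfv\|_{L^\infty}\dd t=\infty$ (Theorem~\ref{t:cont}). For data as in
\cite{BL}, the initial regularity persists up to $T^*$.
\item[(iii)] Global existence fails for every smooth $g$ which is not constant on $[0,\infty)$,
including $g(u)=u$. Collisions occur in every dimension $d\geq2$ (Theorem~\ref{t:splash}). For
$d=2$, an analytic boundary can form a cusp, with unbounded curvature and no collision, while the
densities of cells and of morphogen stay bounded (Theorem~\ref{t:cusp}).
\end{itemize}
We do not know whether cusps form when $d\geq3$.

To our knowledge, the results of \cite{BL} have remained the best available for this model.
Hsieh, Arguill\`ere, Charon and Younes \cite{HACY} obtained global solutions for a related
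system, after adding a regularizing term to the energy. By (iii), their conclusion does not extend
to the model of \cite{BL}. Abels, Blawid and Dolzmann \cite{ABD} solve a different, morphoelastic
model locally in time on $\C^{2,\alpha}$ domains, as an ODE in a Banach space. Tumor models based on
the Stokes system with surface tension are studied in \cite{F,WC}.

Several of our tools have a history in fluid dynamics. The elliptic estimates use Campanato's
method, applied to Stokes systems in \cite{GM,CD}. Uniqueness through a logarithmic modulus of
continuity goes back to Yudovich \cite{Y}, and (ii) is modeled on the criterion of Beale, Kato and
Majda \cite{BKM}. Producing a collision from a self-touching configuration is the idea behind the
splash singularities of \cite{CCFGG,CS}. Closest to our cusp theorem is the work of Howison and
Richardson \cite{HR}, who found explicit cusp-forming solutions for a planar viscous drop drained
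through a point sink. The conformal description of such flows, and the moments used below, come
from \cite{R,CHK}. In our problem the source is distributed and is itself an unknown, so that
explicit solutions are not available. The new ingredient is an a priori estimate for the conformal
map which remains valid as its derivative acquires a zero on the boundary.

Section~\ref{s:model} describes the model. Sections~\ref{s:reg} and \ref{s:dep} contain the elliptic
estimates, which yield well-posedness in Section~\ref{s:wp} and the continuation criterion in
Section~\ref{s:cont}. The two kinds of singularity are constructed in Sections~\ref{s:splash} and
\ref{s:cusp}. Section~\ref{s:ex} tests the hypotheses on some examples.

\section{The basic model}\label{s:model}

Let $d\geq2$ and $0<\alpha<1$. At time $t$ the tissue fills a domain $\Omega(t)\subset\R^d$, and
the signaling cells are distributed according to a measure $\mu(t)$ on $\ov{\Omega(t)}$. The
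morphogen concentration and the velocity solve
\begin{equation}\tag{M}\label{M}
\hbox{minimize:}\quad \frac12\int_{\Omega(t)}\big(|\nabla u|^2+u^2\big)\dd x-\int u\dd\mu(t),
\end{equation}
\begin{equation}\tag{E}\label{E}
\hbox{minimize:}\quad \frac12\int_{\Omega(t)}|\sym\nabla\bfv|^2\dd x\qquad
\hbox{subject to:}\quad\dv\bfv=g(u).
\end{equation}
With a pressure $p$ and the stress $\sigma\doteq\sym\nabla\bfv-pI$, the optimality conditions for
\eqref{E} are $\dv\sigma=0$ in $\Omega(t)$ and $\sigma\bfn=0$ on $\partial\Omega(t)$. The domain and
the cells follow the flow of $\bfv$:
\begin{equation}\tag{G}\label{G}
\frac{\rm d}{{\rm d}t}\Lambda^t(x)=\bfv(t,\Lambda^t(x)),\qquad\Lambda^0=id,\qquad
\Omega(t)=\Lambda^t(\Omega_0),
\end{equation}
\begin{equation}\tag{H}\label{H}
\mu(t)~=~\hbox{the push-forward of $\mu_0$ by $\Lambda^t$}.
\end{equation}
When $\mu(t)=w(t,\cdot)\dd x$, condition \eqref{H} is the transport equation
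$w_t+\dv(w\bfv)=0$, and $w(t,\Lambda^t)=w_0/\det\nabla\Lambda^t$. Our standing assumptions are:
\begin{itemize}
\item[(A1)] $\Omega_0$ is a bounded, connected open set with $\C^{1,\alpha}$ boundary.
\item[(A2)] $\mu_0$ is a nonnegative Borel measure on $\ov\Omega_0$, and
$\mu_0(B(x,r))\leq K_0\,r^{d-2+\alpha}$ for all $x$ and $r>0$.
\item[(A3)] $g:\R\to\R$ is locally Lipschitz continuous.
\end{itemize}
A {\it solution} on $[0,T]$ is a family of injective maps $\Lambda^t:\ov\Omega_0\to\R^d$ with
$\det\nabla\Lambda^t>0$, bounded in $\C^{1,\alpha}$ and continuously differentiable in $t$ with
values in $\C^1(\ov\Omega_0)$, for which \eqref{M}, \eqref{E}, \eqref{G}, \eqref{H} hold at every
time. It is {\it normalized} if
\begin{equation}\label{norm}
\int_{\Omega(t)}\bfv\dd x=0,\qquad\skw\int_{\Omega(t)}\nabla\bfv\dd x=0 .
\end{equation}
The solutions constructed in \cite{BL} are normalized solutions in this sense.

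\subsection{Notation}

We write $[\,\cdot\,]_\alpha$ for the H\"older seminorm, $\|\cdot\|_q$ for the $L^q$ norm, and
$H^1=W^{1,2}$. The basic unknown will be a map $X$ on $\ov\Omega_0$, which we allow to overlap
itself. For $K,N\geq1$, let $\I(K,N)$ be the set of all $X\in\C^{1,\alpha}(\ov\Omega_0,\R^d)$ with
$$\det\nabla X>0,\qquad|\nabla X|+|(\nabla X)^{-1}|\leq K,\qquad[\nabla X]_\alpha\leq N .$$
Such maps are called {\it immersions}, and {\it embeddings} if they are injective on
$\ov\Omega_0$. The embeddings form a $\C^1$-open set of immersions. We put
$$M\doteq(\nabla X)^{-1},\qquad J\doteq\det\nabla X,\qquad A\doteq JMM^T .$$
Constants may depend on $\Omega_0,\alpha,K_0,g$. A constant $C_K$ may also depend on $K$, but not on $N$.

\subsection{The equations on the initial domain}

As in \cite[Section 9]{BL}, we pull the problem back to $\Omega_0$. The function $U=u\circ X$ satisfies
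\begin{equation}\label{U}
\int_{\Omega_0}\langle A\nabla U,\nabla\phi\rangle+JU\phi\dd x=\int\phi\dd\mu_0
\qquad\hbox{for all }\phi\in H^1(\Omega_0).
\end{equation}
For a pair $Z=(H,P)\in\R^{d\times d}\times\R$, define the linear expressions
$$\cS_M(Z)\doteq J\big(\sym(HM)-PI\big)M^T,\qquad\cT_M(Z)\doteq\tr(HM).$$
Given a matrix field $G$ and a function $f$, consider the system for $Z=(\nabla V,P)$:
\begin{equation}\label{V}
\int_{\Omega_0}\langle\cS_M(Z)-G:\nabla\phi\rangle\dd x=0\quad\hbox{for all }\phi\in H^1(\Omega_0,\R^d),
\qquad\cT_M(Z)=f .
\end{equation}
If $X$ is an embedding, $G=0$ and $f=g(U)$, these are the optimality conditions of the convex problem
\eqref{E}, with $(V,P)=(\bfv,p)\circ X$. Condition \eqref{norm} becomes $n_X(V)=0$, where
$$n_X(V)\doteq\Big(\int_{\Omega_0}JV\dd x,~\skw\int_{\Omega_0}J\,\nabla V M\dd x\Big).$$

\section{Regularity estimates}\label{s:reg}

Cover $\ov\Omega_0$ by finitely many $\C^{1,\alpha}$ charts $\Theta$, defined on parts of the half space
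$\{y_d\geq0\}$ and sending $\{y_d=0\}$ to the boundary. Problems \eqref{U} and \eqref{V} keep their
form when $X$ is replaced by $X\circ\Theta$, while $K,N,K_0$ and the norms of the data change by controlled
factors. For local estimates we may therefore work on the boxes
$$Q_r=Q_r(x)\doteq\big(x+(-r,r)^d\big)\cap\{y_d>0\},\qquad x_d\geq0,\quad r\leq2R_0,$$
with a fixed $R_0>0$. A function in $H^1(Q_r)$ is {\it admissible} if it vanishes on
$\partial Q_r\cap\{y_d>0\}$. Its extension by zero is then a legitimate test function.

\subsection{The equation for the morphogen}

\begin{lemma}\label{l:U}
For $X\in\I(K,N)$, problem \eqref{U} has a unique solution, and
\begin{equation}\label{Ub}
0\leq U\leq C_K,\qquad[U]_\alpha\leq C_KN .
\end{equation}
If $\tilde U$ corresponds to $\tilde X\in\I(K,N)$, then
$\|U-\tilde U\|_\infty\leq C_{K,N}\|\nabla X-\nabla\tilde X\|_\infty$.
\end{lemma}

\begin{pf}{\bf 1.} Let $\gamma\doteq\alpha/(2(d-2+\alpha))$. For a ball $B$ of radius $r$, a function
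$\phi\in\C_c^\infty(B)$ and a Borel set $E\subset B$, we claim that
\begin{equation}\label{trace}
\int_E|\phi|\dd\mu_0~\leq~Cr^{\alpha/4}\mu_0(E)^{(1+\gamma)/2}\|\nabla\phi\|_2 .
\end{equation}
Indeed, $|\phi(x)|\leq C\int_B|\nabla\phi(z)||x-z|^{1-d}\dd z$, while for $x,y\in B$
$$\int_B|x-z|^{1-d}|y-z|^{1-d}\dd z\leq Cr^{\alpha/2}|x-y|^{2-d-\alpha/2}.$$
Splitting $E$ at $|x-y|=\mu_0(E)^{1/(d-2+\alpha)}$ and using (A2), we get
$\int_E|x-y|^{2-d-\alpha/2}\dd\mu_0(y)\leq C\mu_0(E)^\gamma$. The Cauchy--Schwarz inequality in $z$ now gives
\eqref{trace}.

By extension and density, functions in $H^1(\Omega_0)$ have traces in $L^1(\mu_0)$, compatible with
truncation, and $\int_E|\phi|\dd\mu_0\leq C\mu_0(E)^{(1+\gamma)/2}\|\phi\|_{H^1}$. Hence \eqref{U} is uniquely
solvable. For $\phi$ admissible in $Q_r$, even reflection and \eqref{trace} give
\begin{equation}\label{trace2}
\int|\phi|\dd\mu_0\leq Cr^{d/2-1+\alpha}\|\nabla\phi\|_2 .
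\end{equation}

\step2 Testing with the negative part of $U$ shows that $U\geq0$. For $k\geq0$, let $\phi=(U-k)_+$ and
$s(k)=\mu_0(\{U>k\})$. Testing with $\phi$ gives $\|\phi\|_{H^1}\leq C_Ks(k)^{(1+\gamma)/2}$. Therefore
$$(l-k)\,s(l)~\leq~\int\phi\dd\mu_0~\leq~C_K\,s(k)^{1+\gamma}\qquad\hbox{for }l>k .$$
By Stampacchia's lemma \cite[Lemma II.B.1]{KS}, $s(k)=0$ for some $k\leq C_K$. For this $k$ we have
$\phi=0$, that is, $U\leq k$.

\step3 Suppose that $W\in H^1\cap L^\infty$ satisfies
$|\int\langle A\nabla W,\nabla\phi\rangle|\leq\kappa\,r^{d/2-1+\alpha}\|\nabla\phi\|_2$ for every box $Q_r$ and
every admissible $\phi$. Put $a(r)=(\avint_{Q_r}|\nabla W|^2)^{1/2}$. We claim that
\begin{equation}\label{morrey}
[W]_\alpha+\sup_{x,\;r\leq R_0}r^{1-\alpha}a(r)~\leq~C_K\big(N\|W\|_\infty+\kappa\big).
\end{equation}
Let $W'$ solve the homogeneous conormal problem in $Q_r$ with the constant matrix $A(x)$, and with $W-W'$ admissible.
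Then $\sup_{Q_{r/4}}|\nabla W'|\leq C_Ka(r)$, while the $L^2$ average of $\nabla(W-W')$ on $Q_r$ is at most
$C_K(Nr^\alpha a(r)+\kappa r^{\alpha-1})$. Thus, for $\theta\leq1/4$,
$$a(\theta r)\leq C_Ka(r)+C_K\theta^{-d/2}\big(Nr^\alpha a(r)+\kappa r^{\alpha-1}\big).$$
Choose $\theta$ with $C_K\theta^{1-\alpha}\leq1/4$, and then $R=c_KN^{-1/\alpha}$ with $c_K$ small. For
$r\leq R$ we obtain $(\theta r)^{1-\alpha}a(\theta r)\leq\frac12r^{1-\alpha}a(r)+C_K\kappa$. For
$R\leq r\leq R_0$, testing with $\zeta^2W$, where $\zeta$ is a cutoff in $Q_{2r}$, gives
$r^{1-\alpha}a(r)\leq C_K(R^{-\alpha}\|W\|_\infty+\kappa)$. Iteration and Morrey's lemma prove \eqref{morrey}.
By \eqref{trace2} and Step 2, this applies to $W=U$ with $\kappa\leq C_K$, and \eqref{Ub} follows.

\step4 Let $\delta=\|\nabla X-\nabla\tilde X\|_\infty$. The difference $W=U-\tilde U$ satisfies
$$\int\langle A\nabla W,\nabla\phi\rangle+JW\phi\dd x=
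\int\langle(\tilde A-A)\nabla\tilde U,\nabla\phi\rangle+(\tilde J-J)\tilde U\phi\dd x .$$
Hence $\|W\|_{H^1}\leq C\delta$. By \eqref{morrey} for $\tilde U$, Step 3 applies to $W$ with
$\kappa\leq C(\delta+\|W\|_\infty)$. So $[W]_\alpha\leq C(\delta+\|W\|_\infty)$, and we conclude by the
interpolation inequality $\|W\|_\infty\leq\ve[W]_\alpha+C_\ve\|W\|_2$.
\end{pf}

\subsection{The system for the velocity}

\begin{lemma}\label{l:L2}
Let $X\in\I(K,N)$. Every solution $(V,P)\in H^1\times L^2$ of \eqref{V} satisfies
\begin{equation}\label{L2}
\|V\|_{H^1}+\|P\|_2\leq C_{K,N}\big(\|G\|_2+\|f\|_2+|n_X(V)|\big).
\end{equation}
For $G=0$ and any $f\in L^2$, there is exactly one solution with $n_X(V)=0$.
\end{lemma}

\begin{pf}
Write $\Omega_0$ as a finite union of Lipschitz domains, on the closure of each of which $X$ is a
diffeomorphism. Korn's inequality holds on their images. Since $\Omega_0$ is connected,
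$\sym(\nabla VM)=0$ only if $V=SX+c$ with $S$ skew and $c$ constant. The usual compactness argument gives
$$\|V\|_{H^1}\leq C\big(\|\sym(\nabla VM)\|_2+|n_X(V)|\big).$$
Similarly,
$$\|P\|_2\leq C\sup\Big\{\int JP\tr(\nabla\phi\,M)\dd x\,;~\|\phi\|_{H^1}\leq1\Big\}.$$
Indeed, the Ne\v cas inequality controls $P$ up to a constant on each piece, the overlaps link these constants,
and $\phi=X$ controls the remaining one. Both inequalities survive small uniform perturbations of $\nabla X$.
The gradients of maps in $\I(K,N)$ form a compact subset of $\C^0$, so the constants are uniform.

Now \eqref{L2} follows by taking $\phi=V$ in \eqref{V}. The second inequality also shows that
$V\mapsto\tr(\nabla VM)$ maps $H^1$ onto $L^2$. We can thus minimize $\int J|\sym(\nabla VM)|^2$ under
the constraints $\tr(\nabla VM)=f$ and $n_X(V)=0$, and obtain $P$ as a Lagrange multiplier. The second
constraint needs no multiplier, since adding $SX+c$ to $V$ changes neither the energy nor the first constraint.
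\end{pf}

We shall use the classical regularity of the constant coefficient problem. If $\dv\sigma=0$ and $\dv\bfv=0$ in a
half ball, with $\sigma\bfn=0$ on its flat side, then on a smaller half ball all derivatives of $(\nabla\bfv,p)$ are
bounded in terms of $\|(\nabla\bfv,p)\|_2$. The same is true in a ball. See \cite{ADN,GM} and \cite[Lemma 4.3]{BL}.

\begin{lemma}\label{l:V}
Let $X\in\I(K,N)$ and let $Z=(\nabla V,P)\in L^2$ solve \eqref{V}, with $(G,f)\in\C^{0,\alpha}$. Then
$Z\in\C^{0,\alpha}$ and
\begin{equation}\label{tame}
[Z]_\alpha\leq C_K\big(N\|Z\|_\infty+\|(G,f)\|_{\C^{0,\alpha}}\big).
\end{equation}
If $\|(G,f)\|_\infty+|n_X(V)|\leq\delta$ and $[(G,f)]_\alpha\leq L$, then
\begin{equation}\label{log}
\|Z\|_\infty\leq C_{K,N}\,\delta\log(e+L/\delta).
\end{equation}
\end{lemma}

\begin{pf}
Let $e(r)$ be the $L^2$ average on $Q_r$ of $Z$ minus its mean, and let $a(r)$ be the $L^2$ average of $Z$.

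\step1 Assume first that $M,G,f$ are constant on $Q_r$, and that the equations hold for admissible test functions. We claim that
\begin{equation}\label{frozen}
\sup_{Q_{r/4}}|\nabla Z|\leq C_K\,e(r)/r .
\end{equation}
Subtracting a constant from $Z$ keeps the data constant, so we may assume that $Z$ has mean zero. Then $f=0$.
If $x_d\geq r/2$, the interior estimate in $Q_{r/2}$ gives \eqref{frozen}, after a linear change of variables.

If $x_d<r/2$, then $G$ enters the equation only through the boundary term $Ge_d$. Testing with a cutoff
function times a constant vector shows that $|Ge_d|\leq C_Ke(r)$. Choose a symmetric matrix $\Sigma$ with
$J\Sigma M^Te_d=Ge_d$ and $|\Sigma|\leq C_Ke(r)$. Define the constant pair $Z_0=(H_0,P_0)$ by
$P_0=-\frac1d\tr\Sigma$ and $H_0M=\Sigma+P_0I$. Then $Z-Z_0$ solves the homogeneous problem, and the boundary
estimate gives \eqref{frozen}.

\step2 In the general case, let $\omega$ be the modulus of continuity of the data in a chart, and freeze $M$ at $x$.
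Then $Z$ solves the frozen system with data $(G(x)+G',f(x)+f')$, where
$$|G'|+|f'|\leq C_K\big(\omega(r)+Nr^\alpha|Z|\big)\qquad\hbox{on }Q_r .$$
Solve the frozen system in $Q_r$ with data $(G',f')$, requiring the velocity and the test functions to vanish on the top
face only. On this space Korn's inequality holds and the divergence is onto $L^2$, uniformly for our boxes. The
solution $Z'$ therefore satisfies $\|Z'\|_2\leq C_K\|(G',f')\|_2$. Applying \eqref{frozen} to $Z-Z'$, we get
$$e(\theta r)\leq C_K\theta\,e(r)+C_K\theta^{-d/2}\big(\omega(r)+Nr^\alpha a(r)\big),\qquad\theta\leq1/4 .$$
Fix $\theta$ with $C_K\theta\leq\theta^\alpha/2$. For $r_j=\theta^jR$, $e_j=e(r_j)$ and $a_j=a(r_j)$, this yields
\begin{equation}\label{iter}
e_{j+1}\leq\tfrac12\theta^\alpha e_j+C_K\big(\omega(r_j)+Nr_j^\alpha a_j\big),\qquad a_{j+1}\leq a_j+C_Ke_j .
\end{equation}

\step3 Summing \eqref{iter}, we find
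$$\max_{j\leq n}a_j\leq C_K\Big(a_0+\sum_{j\geq0}\omega(r_j)+NR^\alpha\max_{j\leq n}a_j\Big).$$
Choose $R=R(K,N)$ so that the last term can be absorbed. By \eqref{L2}, $a_0\leq C_{K,N}\delta$. Moreover
$\omega(r)\leq C\min\{\delta,(L+\delta)r^\alpha\}$, so the series is at most $C\delta\log(e+L/\delta)$. This proves
\eqref{log} at every Lebesgue point.

Finally, use \eqref{iter} with $R=R_0$ and $a_j\leq\|Z\|_\infty$. It gives
$e_j\leq C_Kr_j^\alpha(N\|Z\|_\infty+\|(G,f)\|_{\C^{0,\alpha}})$, and \eqref{tame} follows from Campanato's
characterization of H\"older spaces. Notice that this last argument is local.
\end{pf}

\section{Continuous dependence on data}\label{s:dep}

Given an immersion $X$, let $U$ solve \eqref{U}, and let $(V,P)$ be the solution of \eqref{V} with $G=0$,
$f=g(U)$ and $n_X(V)=0$. We write $\V(X)\doteq V$.

\begin{lemma}\label{l:dep}
For $X,\tilde X\in\I(K,N)$ and $\delta=\|\nabla X-\nabla\tilde X\|_\infty$, one has
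\begin{equation}\label{Vb}
\|V\|_{\C^{1,\alpha}}+\|P\|_{\C^{0,\alpha}}\leq C_{K,N},
\end{equation}
\begin{equation}\label{Vd}
\|V-\tilde V\|_{\C^1}+\|P-\tilde P\|_\infty\leq C_{K,N}\,\delta\log(e+1/\delta).
\end{equation}
\end{lemma}

\begin{pf}
By \eqref{Ub} and (A3), $g(U)$ is bounded in $\C^{0,\alpha}$. Hence Lemmas~\ref{l:L2} and \ref{l:V} give \eqref{Vb}.
The difference $Z-\tilde Z$ solves \eqref{V} for the immersion $X$, with data
$$G=(\cS_{\tilde M}-\cS_M)(\tilde Z),\qquad f=g(U)-g(\tilde U)+(\cT_{\tilde M}-\cT_M)(\tilde Z).$$
These are bounded in $\C^{0,\alpha}$, and by Lemma~\ref{l:U} they are $O(\delta)$ in $L^\infty$. Also
$n_X(V-\tilde V)=n_{\tilde X}(\tilde V)-n_X(\tilde V)=O(\delta)$. Now apply \eqref{L2} and \eqref{log}.
\end{pf}

The next estimate will propagate higher regularity, under the additional hypothesis
\begin{equation}\label{more}
\partial\Omega_0\in\C^{2,\alpha},\qquad\mu_0=w_0\dd x\hbox{ with }w_0\in L^\infty,\qquad g\in\C^2 .
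\end{equation}

\begin{lemma}\label{l:high}
If \eqref{more} holds and $X\in\I(K,N)\cap\C^{2,\alpha}$, then
$\|\V(X)\|_{\C^{2,\alpha}}\leq C(1+\|X\|_{\C^{2,\alpha}})$, where $C$ depends only on $K$, $N$ and the data in \eqref{more}.
\end{lemma}

\begin{pf}
Equation \eqref{U} has $\C^{0,\alpha}$ coefficients and a bounded source. The Schauder estimate for conormal problems
\cite[Chapter 5]{Li} bounds $U$, and hence $f=g(U)$, in $\C^{1,\alpha}$. By the regularity theory of \cite{ADN},
applied locally in the variable $X(x)$ as in \cite[Lemma 4.3]{BL}, we know that $Z\in\C^{1,\alpha}$.

In a $\C^{2,\alpha}$ chart, each $\partial_kZ$ with $k<d$ solves \eqref{V} locally, with data
$-(\partial_k\cS_M)(Z)$ and $\partial_kf-(\partial_k\cT_M)(Z)$. By \eqref{Vb} and the local form of \eqref{tame},
$$[\partial_kZ]_\alpha\leq C\big(\|\nabla Z\|_\infty+1+\|X\|_{\C^{2,\alpha}}\big).$$
The remaining derivatives $(\xi,\pi)=(\partial_d^2V,\partial_dP)$ obey the same bound, because they can be solved for
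in $\dv\cS_M(Z)=0$ and $\partial_d\cT_M(Z)=\partial_df$. Indeed, with $\nu=M^Te_d$, the linear map
$$(\xi,\pi)\mapsto\big(\tfrac12|\nu|^2\xi+\tfrac12\langle\xi,\nu\rangle\nu-\pi\nu,~\langle\xi,\nu\rangle\big)$$
is invertible. Summing over the charts and using $\|\nabla Z\|_\infty\leq\ve[\nabla Z]_\alpha+C_\ve\|Z\|_\infty$,
we obtain the result.
\end{pf}

\section{Existence and uniqueness of solutions}\label{s:wp}

A normalized solution of the growth problem is precisely a curve of embeddings which starts at the identity and solves
\begin{equation}\label{ODE}
\frac{\rm d}{{\rm d}t}X(t)=\V(X(t)).
\end{equation}

\begin{lemma}\label{l:ODE}
For $X_0\in\I(K,N)$, equation \eqref{ODE} has a solution $X:[-\tau,\tau]\to\I(2K,2N)$ with $X(0)=X_0$, where
$\tau>0$ depends only on $K,N$. It is Lipschitz continuous with values in $\C^{1,\alpha}$. If \eqref{more} holds and
$X_0\in\C^{2,\alpha}$, it is bounded in $\C^{2,\alpha}$. Any two solutions with values in a set $\I(K',N')$ satisfy
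\begin{equation}\label{stab}
\|\nabla X(t)-\nabla\tilde X(t)\|_\infty\leq C\,\|\nabla X(0)-\nabla\tilde X(0)\|_\infty^{\,\exp(-C|t|)}.
\end{equation}
In particular, the solution is unique.
\end{lemma}

\begin{pf}{\bf 1.} We treat $t\geq0$; negative times are handled in the same way. For $\ve>0$ define
$$X_\ve(t)=X_0\quad\hbox{for }t\leq0,\qquad X_\ve(t)=X_0+\int_0^t\V(X_\ve(s-\ve))\dd s\quad\hbox{for }t>0 .$$
By \eqref{Vd} the integrand is continuous with values in $\C^1$. By \eqref{Vb}, $X_\ve$ stays in $\I(2K,2N)$ for a time
$\tau(K,N)$, and is uniformly Lipschitz with values in $\C^{1,\alpha}$. A subsequence converges in
$\C^0([0,\tau];\C^1)$, and by \eqref{Vd} the limit solves \eqref{ODE}. Under \eqref{more}, Lemma~\ref{l:high} and
Gronwall's inequality bound $X_\ve$ in $\C^{2,\alpha}$ on $[0,\tau]$, uniformly in $\ve$.

\step2 Let $\delta(t)$ be the left hand side of \eqref{stab} and $K_1=2eK'$, so that $\delta\leq K_1/e$. By \eqref{Vd},
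$$\delta(t)\leq\delta(0)+C\int_0^t\delta\log(K_1/\delta)\dd s .$$
Osgood's lemma gives $\delta(t)\leq K_1(\delta(0)/K_1)^{\exp(-Ct)}$. If $X(0)=\tilde X(0)$, then $\delta\equiv0$. Hence
$\V(X)=\V(\tilde X)$ and $X=\tilde X$.
\end{pf}

\begin{theorem}\label{t:wp}
Assume (A1)--(A3). Then the problem \eqref{M}, \eqref{E}, \eqref{G}, \eqref{H} has a unique normalized solution on a
maximal interval $[0,T^*)$, where $T^*$ has a positive lower bound depending only on $\Omega_0,\alpha,K_0,g$. Every other
solution is obtained from it by a time-dependent rigid motion.

For $t<T^*$, the boundary $\partial\Omega(t)$ and the velocity $\bfv(t,\cdot)$ are of class $\C^{1,\alpha}$, the
concentration $u(t,\cdot)$ is of class $\C^{0,\alpha}$, and $\mu(t)$ satisfies a bound as in (A2). If \eqref{more} holds, then
$\Lambda^t$, $\partial\Omega(t)$ and $\bfv(t,\cdot)$ are of class $\C^{2,\alpha}$ for all $t<T^*$. If $\mu_0$ has a
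density in $\C^{0,\alpha}$, so does $\mu(t)$.
\end{theorem}

\begin{pf}
Apply Lemma~\ref{l:ODE} with $X_0=id$. Since $\|X(t)-id\|_{\C^1}\leq Ct$, the maps $\Lambda^t=X(t)$ are embeddings for a
time depending only on the stated quantities. By uniqueness, local solutions glue together to a maximal one. On a compact
subinterval of $[0,T^*)$ the solution stays in one set $\I(K,N)$, so finitely many applications of Lemma~\ref{l:ODE} propagate the
$\C^{2,\alpha}$ regularity. The other regularity statements follow from Lemmas~\ref{l:U}, \ref{l:dep}, \ref{l:high} and from \eqref{H}.

A solution $Y$ which is not normalized satisfies $Y'=\V(Y)+S(t)Y+c(t)$, with $S$ skew and $S,c$ continuous. Solve
$R'=SR$ and $b'=Sb+c$, with $R(0)=I$ and $b(0)=0$. Since $\V(RX+b)=R\,\V(X)$, the map $X=R^T(Y-b)$ solves \eqref{ODE}.
It therefore coincides with $\Lambda^t$.
\end{pf}

\section{Continuation of solutions}\label{s:cont}

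\begin{theorem}\label{t:cont}
In the setting of Theorem~\ref{t:wp}, assume that $T^*<\infty$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] $\displaystyle\int_0^{T^*}\|\nabla\bfv(t,\cdot)\|_{L^\infty(\Omega(t))}\dd t=\infty$.
\item[(b)] As $t\to T^*$, the maps $\Lambda^t$ converge in $\C^{1,\alpha}$ to an immersion which takes the same value at two
distinct points of $\partial\Omega_0$.
\end{itemize}
\end{theorem}

\begin{pf}{\bf 1.} By \eqref{Vb}, (b) excludes (a). Assume now that (a) fails. Since
$\partial_t\nabla\Lambda^t=(\nabla\bfv\circ\Lambda^t)\nabla\Lambda^t$, there is a fixed $K$ such that
$\Lambda^t\in\I(K,N(t))$ for all $t<T^*$, where $N(t)\doteq1+[\nabla\Lambda^t]_\alpha$.

\step2 Taking the divergence of $\dv\sigma=0$, we see that $p-\dv\bfv$ is harmonic. The stress is continuous up to the boundary,
where $p=\langle(\nabla\bfv)\bfn,\bfn\rangle$. By the maximum principle, $\|p\|_\infty\leq C_d\|\nabla\bfv\|_\infty$. Hence
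$\|Z\|_\infty\leq C_K\|\nabla\bfv\|_\infty$. From \eqref{tame} and \eqref{Ub} we get
$$N(t)\leq1+C_K\int_0^t\big(1+\|\nabla\bfv(s,\cdot)\|_\infty\big)N(s)\dd s .$$
Thus $N$ is bounded. By \eqref{Vb}, $\Lambda^t$ converges in $\C^{1,\alpha}$ to an immersion $X^*$.

\step3 If $X^*$ were injective, Lemma~\ref{l:ODE} would extend the solution beyond $T^*$. So $X^*(x)=X^*(x')$ for some $x\neq x'$.
Suppose that one of these points, say $x$, is interior, and take a small ball $B$ around $x$ not containing $x'$. By the inverse
function theorem, $\Lambda^t(x')\in\Lambda^t(B)$ for $t$ near $T^*$. This contradicts the injectivity of $\Lambda^t$, and proves (b).
\end{pf}

\section{Collision of boundary points}\label{s:splash}

\begin{theorem}\label{t:splash}
Let $d\geq2$, and let $g\in\C^2$ be nonconstant on $[0,\infty)$. There exist a $\C^{2,\alpha}$ domain $\Omega_0$, diffeomorphic to a
ball, and a positive density $w_0\in\C^{1,\alpha}(\ov\Omega_0)$, for which $T^*<\infty$ and alternative (b) holds.
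\end{theorem}

\begin{pf}{\bf 1.} We use a ball $D$ as the reference domain. Take a smooth immersion $X_*$ of $\ov D$ which is injective, except that
$X_*(\xi_+)=X_*(\xi_-)=0$ for two boundary points. Arrange that a neighborhood of $\xi_+$ is mapped onto a neighborhood of $0$ in
$\{x_d\geq0\}$, and a neighborhood of $\xi_-$ into $\{x_d\leq0\}$. For instance, bend a rod with one flat end and one round end until
the ends touch.

For $f\in\C^{0,\alpha}(\ov D)$, let $V_f$ solve \eqref{V} with $X=X_*$, $G=0$ and $n_X(V_f)=0$. Set
$$\ell(f)\doteq\langle V_f(\xi_+)-V_f(\xi_-),e_d\rangle .$$
This is a bounded linear functional. Moreover $\ell(1)=0$, because $V_1$ is $X_*/d$ plus a constant.

\step2 We claim that $\ell$ does not vanish on $\C^\infty_c(D)$. The fundamental solution of the Stokes system provides a field $z$ on
$\{x_d\geq0\}\setminus\{0\}$ with $\dv z=0$ and
$$\Sigma\doteq\sym\nabla z-qI=\frac{x_d\;x\otimes x}{|x|^{d+2}},\qquad q=-\frac{x_d}{d\,|x|^d}.$$
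Here $\dv\Sigma=0$, and $\Sigma=0$ on $\{x_d=0\}$. Use $X_*$ as a coordinate near $\xi_+$, and let $f\in\C_c^\infty(D)$ be
supported in a small fixed half ball around $0$. The corresponding velocity $\bfv$ and stress $\sigma$ satisfy
$\dv(\Sigma\bfv-\sigma z)=-qf$. Multiply by a fixed cutoff equal to $1$ on that half ball, and integrate over
$\{x_d>0,\ |x|>\ve\}$. The flat boundary contributes nothing. Letting $\ve\to0$ and using \eqref{L2}, we obtain
$$\Big|c\,\langle\bfv(0),e_d\rangle-\int qf\dd x\Big|\leq C\|f\|_2,\qquad c=\int_{|x|=1,\;x_d>0}x_d^2~>~0 .$$
Since $f$ vanishes near $\xi_-$, local regularity gives $|V_f(\xi_-)|\leq C\|f\|_2$. If $\ell$ vanished for all such $f$, then $q$ would be
square integrable near the origin, which is false.

\step3 Choose $u_0>0$ with $g'(u_0)\neq0$, and $\psi\in\C_c^\infty(D)$ with $g'(u_0)\ell(\psi)<0$. For small $\ve>0$, the function
$U=u_0+\ve\psi$ satisfies $\ell(g(U))<0$. It solves \eqref{U} for $X_*$ and the measure with smooth positive density
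$JU-\dv(A\nabla U)$. With this measure, solve \eqref{ODE} backward from $X(0)=X_*$.

For $\xi$ near $\xi_+$, $\xi'$ near $\xi_-$ and small $t<0$, we have $\langle X(t,\xi)-X(t,\xi'),e_d\rangle\geq c'|t|$ with $c'>0$.
All other pairs of points remain distinct, by continuity in $\C^1$. Hence there is $\tau>0$ such that $X(t)$ is a $\C^{2,\alpha}$
embedding for $-\tau\leq t<0$. Take $\Omega_0=X(-\tau)(D)$, with the transported measure. Its solution is
$\Lambda^t=X(t-\tau)\circ X(-\tau)^{-1}$, and (b) occurs at $T^*=\tau$.
\end{pf}

\section{Formation of a cusp in the plane}\label{s:cusp}

In this section $\R^2={\mathbb C}$, $\DD$ is the unit disc, and $g\in\C^\infty$. We assume that $\Omega_0=\Phi_0(\DD)$, where $\Phi_0$
is holomorphic and a smooth embedding of $\ov\DD$, and that $\mu_0$ has a bounded density.

\subsection{The conformal description}

For a conformal map $\Phi_t:\DD\to\Omega(t)$, we write
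$$F\doteq\Phi_t',\qquad\rho\doteq|F|^2,\qquad y\doteq u\circ\Phi_t,\qquad m\doteq(w\circ\Phi_t)\,\rho .$$
By conformal invariance of the Dirichlet integral,
\begin{equation}\label{y}
-\Delta y+\rho y=m\quad\hbox{in }\DD,\qquad\partial_ry=0\quad\hbox{on }\partial\DD .
\end{equation}
This problem does not degenerate when $F$ has a zero on $\partial\DD$.

\begin{lemma}\label{l:conf}
There are conformal maps $\Phi_t:\DD\to\Omega(t)$, equal to $\Lambda^t\circ\Phi_0$ on $\partial\DD$, such that $F$ and $1/F$ are bounded in
$\C^{0,\alpha}$ on compact subintervals of $[0,T^*)$. Moreover,
\begin{equation}\label{rho}
\partial_t\rho=g(y)\rho+\Delta\chi,\qquad\int_\DD|\partial_t\log\rho|^2\rho~\leq~\int_\DD g(y)^2\rho,
\end{equation}
where $\chi(t,\cdot)\in\C^1(\ov\DD)$ vanishes on $\partial\DD$ together with its gradient. In the disc, cells move according to
$z'=-\nabla\chi/\rho$.
\end{lemma}

\begin{pf}
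Extended by zero, the stress $\sigma$ is symmetric and divergence-free on $\R^2$. So it has an Airy potential $\vartheta$, with
$\sigma_{11}=\vartheta_{22}$, $\sigma_{22}=\vartheta_{11}$, $\sigma_{12}=-\vartheta_{12}$. This potential is affine on the connected exterior of
$\Omega(t)$, and we normalize it to vanish there. Then $\vartheta\in\C^{2,\alpha}(\ov{\Omega(t)})$, and $\vartheta$, $\nabla\vartheta$ vanish on
the boundary. Since
$$\bar\partial\bfv=\tfrac12(\sigma_{11}-\sigma_{22})+i\sigma_{12}=-\bar\partial(\nabla\vartheta),$$
the field $h\doteq\bfv+\nabla\vartheta$ is holomorphic. It equals $\bfv$ on the boundary, and
$2\re h'=g(u)+\Delta\vartheta$. Because $\vartheta\in W_0^{2,2}$, its Laplacian is orthogonal to all harmonic functions in $L^2$. Hence
$\|2\re h'\|_2\leq\|g(u)\|_2$.

By Lemma~\ref{l:dep}, $h$ is continuous in $(t,x)$ and bounded in $\C^{1,\alpha}$, locally in time. The boundary trajectories of $\bfv$ are
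trajectories of the Lipschitz field $h$. The flow of $h$ therefore maps $\Omega_0$ conformally onto $\Omega(t)$. Let $\Phi_t$ be its
composition with $\Phi_0$, and put $\chi=\vartheta\circ\Phi_t$. Then $\partial_tF=(h'\circ\Phi_t)F$, which gives the bounds on $F$ and \eqref{rho}.
Finally, a cell at $\Phi_t(z)$ satisfies $Fz'=(\bfv-h)\circ\Phi_t=-\nabla\chi/\ov F$.
\end{pf}

From now on we compose $\Phi_t$ with a rigid motion, so that $\Phi_t(0)=0$ and $F(t,0)>0$. This does not affect $\rho,y,m,\chi$.
For a real function $q$ on $\DD$, let $\G q$ solve $-\Delta\G q=q$ with zero boundary values, and set
$$b[q]\doteq-2\,\partial_r\G q\big|_{\partial\DD}.$$
By Schauder's estimates \cite{GT}, $b[\cdot]$ maps $\C^{k,\alpha}(\ov\DD)$ boundedly into $\C^{k+1,\alpha}(\partial\DD)$.
Writing $b=b[\rho]$, we deduce from \eqref{rho} that
\begin{equation}\label{bt}
\partial_tb=b[g(y)\rho].
\end{equation}
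The Fourier coefficients of $b$ are, up to normalization, the moments considered in \cite{CHK}.

\subsection{Estimates which survive at a cusp}

Let $\A^k$ be the space of holomorphic functions in $\C^{k,\alpha}(\ov\DD)$, with norm $|\cdot|_k$. The projection $P_+$ onto
nonnegative frequencies maps $\C^{k,\alpha}(\partial\DD)$ boundedly onto $\A^k$. Green's formula gives
\begin{equation}\label{Pb}
P_+b[q](z)=\frac1\pi\int_\DD\frac{q(\zeta)}{1-z\bar\zeta}\dd A(\zeta).
\end{equation}
For a bounded holomorphic $\varphi$, let $T_\varphi\psi\doteq P_+(\bar\varphi\psi)$. Then
$T_{\varphi_1}T_{\varphi_2}=T_{\varphi_1\varphi_2}$, and
\begin{equation}\label{toe}
|T_\varphi\psi|_k\leq C_k\|\varphi\|_\infty|\psi|_k .
\end{equation}
This known estimate (cf.\ \cite{Ha}) holds because $\A^k$ is the dual of the Hardy space with exponent $1/(k+1+\alpha)$
\cite{DRS}, and $T_\varphi$ is the adjoint of multiplication by $\varphi$. For $|z_0|=1$, comparing coefficients shows that
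$T_{1-\bar z_0z}$ is inverted by
$$\psi\mapsto\frac{z\psi(z)-z_0\psi(z_0)}{z-z_0}=\int_0^1(z\psi)'\big(z_0+s(z-z_0)\big)\dd s .$$
Consequently,
\begin{equation}\label{div}
|T_{1-\bar z_0z}^{-1}\psi|_k\leq C_k|\psi|_{k+1}.
\end{equation}

\begin{lemma}\label{l:F}
Let $\Psi\doteq\Phi_t/z$ and $B\doteq P_+b$. Then $B=T_F\Psi$, and
\begin{equation}\label{F1}
|F|_{k+1}\leq C_k\|1/F\|_\infty\|b\|_{\C^{k+2,\alpha}}.
\end{equation}
If $|F'-1|\leq1/2$ on $\DD$, then, with a constant independent of $\min|F|$,
\begin{equation}\label{F2}
|F|_k\leq C_k\|b\|_{\C^{k+2,\alpha}}.
\end{equation}
\end{lemma}

\begin{pf}
Denote Taylor coefficients by subscripts. By \eqref{Pb},
$$B_n=\sum_{j\geq0}\frac{F_{n+j}\ov{F_j}}{n+j+1}=\sum_{j\geq0}\Psi_{n+j}\ov{F_j}.$$
So $B=T_F\Psi$ and $\Psi=T_{1/F}B$. Since $F=(z\Psi)'$, \eqref{F1} follows from \eqref{toe}.

As $F$ has no zeros, $|F|$ attains its minimum at some $z_0\in\partial\DD$. If $|F'-1|\leq1/2$, then
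$\frac12|z-z_0|\leq|F(z)-F(z_0)|\leq2|F(z)|$. Hence $\varphi=(1-\bar z_0z)/F$ satisfies $\|\varphi\|_\infty\leq4$. Now
$\Psi=T_\varphi T^{-1}_{1-\bar z_0z}B$, and \eqref{toe}, \eqref{div} give \eqref{F2}.
\end{pf}

Estimate \eqref{F2} loses one derivative compared with \eqref{F1}. The next lemma recovers it.

\begin{lemma}\label{l:comm}
Let $k\geq0$ and $F\in\A^k$. Assume that $m$ vanishes for $|z|>r_1$, where $r_1<1$. Then
$$b[g(y)\rho]=g(y)\,b+{\cal R}\qquad\hbox{on }\partial\DD,$$
where $g(y)$ and ${\cal R}$ are bounded in $\C^{k+2,\alpha}(\partial\DD)$ in terms of $|F|_k$, $\|y\|_\infty$, $r_1$, $k$ and $g$ only.
\end{lemma}

\begin{pf}
Let $\zeta$ be a smooth cutoff, equal to $1$ near $\partial\DD$ and supported in $\{|z|>r_1\}$. By \eqref{y} and Schauder's estimates,
$f\doteq\zeta g(y)$ is bounded in $\C^{k+2,\alpha}(\ov\DD)$. The term $b[(1-\zeta)g(y)\rho]$ is bounded in every norm, since its source
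vanishes near the boundary.

Let $S=\G\rho\in\C^{k+2,\alpha}$. From $-\Delta(fS)=f\rho-2\langle\nabla f,\nabla S\rangle-S\Delta f$ we get
$$b[f\rho]=f\,b+2\,b[\langle\nabla f,\nabla S\rangle]+b[S\Delta f].$$
The second term is bounded in $\C^{k+2,\alpha}$, because its source is bounded in $\C^{k+1,\alpha}$. For the third, write
$S\Delta f=(1-r^2)q$. Since $S$ vanishes on the circle, $q$ is bounded in $\C^{k,\alpha}$. With $W=\G q$, the function $(1-r^2)W$ has zero
Cauchy data on the circle, and
$$-\Delta\big((1-r^2)W\big)=(1-r^2)q+4r\partial_rW+4W .$$
Hence $b[S\Delta f]=-4\,b[r\partial_rW+W]$, which is also bounded in $\C^{k+2,\alpha}$.
\end{pf}

\subsection{The singular solution}

\begin{theorem}\label{t:cusp}
Let $d=2$, and let $g\in\C^\infty$ be nonconstant on $[0,\infty)$. There exist a simply connected domain $\Omega_0$ with analytic boundary
and a nonnegative $w_0\in\C_c^\infty(\Omega_0)$, for which $T^*<\infty$ and the following hold.
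\begin{itemize}
\item[(i)] For $t<T^*$ the boundary $\partial\Omega(t)$ is smooth. The densities $w$ and $u$ are uniformly bounded.
\item[(ii)] As $t\to T^*$, the maps $\Phi_t$ converge in $\C^4(\ov\DD)$, up to rigid motions, to an injective map. Its derivative has exactly
one zero, which is simple and lies on $\partial\DD$. The limit domain thus has one inward cusp.
\item[(iii)] The minimum of the curvature of $\partial\Omega(t)$ tends to $-\infty$, and alternative (a) of Theorem~\ref{t:cont} holds.
\end{itemize}
\end{theorem}

\begin{pf}
We work near the cardioid, for which
$$F_*=1+z,\qquad\rho_*=|F_*|^2,\qquad\Psi_*=1+\frac z2,\qquad B_*=T_{F_*}\Psi_*=\frac32+\frac z2 .$$
The approach to the cusp will be measured by the following bounded, real linear functional on $\A^2$:
$$\lambda(B)\doteq\re\Big(\tfrac12(z^2B)''(-1)+3B(-1)-2B(0)\Big).$$

\step1 {\it Choice of the data.} If $f$ is bounded and $P_+b[f\rho_*]\in\A^2$, then \eqref{Pb} and dominated convergence along the radius ending
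at $-1$ give $\lambda(P_+b[f\rho_*])=\ell(f)$, where
$$\ell(f)\doteq\frac1\pi\int_\DD f\,|1+z|^2\re\Big(\frac1{(1+z)^3}+\frac3{1+z}-2\Big)\dd A .$$
The kernel of $\ell$ is integrable and not identically zero, and $\ell(1)=\lambda(B_*)=0$. Choose $u_0>0$ with $g'(u_0)\neq0$, and
$\psi\in\C_c^\infty(\DD)$ with $g'(u_0)\ell(\psi)<0$. For small $s>0$, the function $\hat y=u_0+s\psi$ satisfies $\ell(g(\hat y))<0$ and
$\hat m\doteq-\Delta\hat y+\rho_*\hat y\geq0$.

Cut off $\hat m$ in a thin neighborhood of the circle. This changes it little in $L^2$, and so changes the solution of the Neumann problem little in
$W^{2,2}\subset\C^0$. We obtain a nonnegative $m_*\in\C_c^\infty(\DD)$ such that the solution $y_*$ of \eqref{y} with data $(\rho_*,m_*)$ satisfies
\begin{equation}\label{kappa}
\kappa\doteq-\ell(g(y_*))>0 .
\end{equation}
For small $\ve>0$, take
$$\Phi_0(z)=z+(1-\ve)\frac{z^2}2,\qquad w_0=\big(m_*/|\Phi_0'|^2\big)\circ\Phi_0^{-1}.$$
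Below, $t$ is always smaller than the lifespan $T^*=T^*(\ve)$, and limits are taken as $(t,\ve)\to(0,0)$. Constants are independent of
$t$ and $\ve$, unless stated otherwise.

\step2 {\it Bounds in the interior.} By the maximum principle, $0\leq u\leq\|w\|_\infty$. Along trajectories, $w'=-g(u)w$. Hence $w$, $u$ and
$g(u)$ are bounded for a time independent of $\ve$. By \eqref{rho}, $\|\partial_t|F|\|_2\leq C\|F\|_2$, so $|F|\to|F_*|$ in $L^2(\DD)$. The maps $F$
form a normal family, with $F(t,0)>0$. Therefore $F\to F_*$ locally uniformly in $\DD$.

Let $m_*$ be supported in $\{|z|\leq r_0\}$, and fix $r_0<r_1<r_2<r_3<1$. For small $t,\ve$ we have $\rho\geq c>0$ on $\{|z|\leq r_3\}$. The function
$\partial_t\log\rho$ is harmonic, so by \eqref{rho} it is bounded on $\{|z|\leq r_2\}$. Thus $\Delta\chi$ is bounded on this disc and, again by
\eqref{rho}, in $L^1(\DD)$. Green's representation formula bounds $\nabla\chi$ on $\{|z|\leq r_1\}$.

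The cells in that disc therefore move with bounded speed. It follows that $m$ remains supported in $\{|z|\leq r_1\}$, is bounded, and converges weakly to $m_*$.
By \eqref{y}, $y$ is bounded in $H^1\cap L^\infty$ and converges weakly to $y_*$. In particular,
\begin{equation}\label{conv}
g(y)\rho\to g(y_*)\rho_*\qquad\hbox{in }L^1(\DD).
\end{equation}

\step3 {\it Bounds up to the boundary.} First fix $\ve$ and a compact time interval on which Step 2 applies. If $F$ is bounded in $\A^k$, then
\eqref{bt} and Lemma~\ref{l:comm} give the linear equation $\partial_tb=g(y)b+{\cal R}$, whose coefficients are bounded in $\C^{k+2,\alpha}$.
So $b$ is bounded in $\C^{k+2,\alpha}$, and by \eqref{F1} $F$ is bounded in $\A^{k+1}$. By induction from $k=0$, the map $F$ is smooth on $\ov\DD$.
By interpolation it is continuous in time in every $\A^k$.

We now seek bounds independent of $\ve$. Fix $\delta_0>0$ such that $|F-F_*|_2\leq\delta_0$ implies $|F'-1|\leq1/2$ and
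$\re(1+zF''/F')>0$. Then $F$ is injective on $\ov\DD$ and $F(\DD)$ is convex. As long as $|F-F_*|_2\leq\delta_0$, estimate \eqref{F2} and
Lemma~\ref{l:comm} with $k=4$ give
$$\|b(t)\|_{\C^{6,\alpha}}\leq C+\int_0^t\Gamma\big(\|b(s)\|_{\C^{6,\alpha}}\big)\dd s,$$
for an increasing function $\Gamma$ independent of $\ve$. So $b$, $\partial_tb$ and $F$ are bounded in $\C^{6,\alpha}$, $\C^{6,\alpha}$ and $\A^4$,
respectively, for a time independent of $\ve$. By compactness and Step 2, we then have $|F-F_*|_3\leq\delta_0/2$ for small $t,\ve$. A continuity argument
removes the provisional assumption. We conclude that, for some $\tau>0$, all small $\ve$ and all $t<\min\{\tau,T^*\}$,
\begin{equation}\label{unif}
|F|_4+|\partial_tB|_6\leq C,\qquad|F-F_*|_2\leq\delta_0,\qquad\hbox{and moreover}\quad|F-F_*|_3\to0 .
\end{equation}
By \eqref{bt}, \eqref{conv} and compactness, $\partial_tB\to P_+b[g(y_*)\rho_*]$ in $\A^2$. At $t=0$ we have
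$B=1+\frac12(1-\ve)^2+\frac12(1-\ve)z$, so $\lambda(B)=\ve+\ve^2$. In view of \eqref{kappa},
\begin{equation}\label{lam}
|B-B_*|_2\leq C(\ve+t),\qquad\lambda(B)=\ve-\kappa t+o(\ve+t).
\end{equation}

\step4 {\it Linearization at the cardioid.} Let $\eta=\Psi-\Psi_*$ and $E=F-F_*=(z\eta)'$. The coefficient $\eta_0$ is real, and $|\eta|_2\to0$.
The identity $B=T_F\Psi$ becomes
\begin{equation}\label{lin}
B-B_*=L\eta+T_E\eta,\qquad L\eta\doteq T_{1+z}\eta+T_E\Psi_*=\eta+\frac{\eta-\eta_0}z+\eta_0+\ov{\eta_1}+\frac{\eta_0}2z .
\end{equation}
A direct computation gives
$$\tfrac12(z^2L\eta)''(-1)=E(-1)-\tfrac12\eta_0+\ov{\eta_1},\qquad L\eta(-1)=\tfrac32\eta_0+\ov{\eta_1},\qquad L\eta(0)=2\eta_0+2\re\eta_1 .$$
Consequently $\lambda(L\eta)=\re E(-1)$.

Next, we claim that $|\eta|_1\leq C|L\eta|_2$. The operator $T^{-1}_{1+z}$ preserves polynomials of degree at most one, so \eqref{div} gives this bound for
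$\eta-\eta_0-\eta_1z$. The first two coefficients of $L\eta$ are $2\eta_0+2\re\eta_1$ and $\frac12\eta_0+\eta_1+\eta_2$, and they then control
$\eta_0$ and $\eta_1$.

By \eqref{toe}, $|T_E\eta|_2\leq C\|E\|_\infty|\eta|_2=o(|\eta|_1)$. Thus \eqref{lam} and \eqref{lin} imply $|\eta|_1\leq C(\ve+t)$, and
\begin{equation}\label{tip}
\|E\|_\infty\leq C(\ve+t),\qquad\re E(t,-1)=\ve-\kappa t+o(\ve+t).
\end{equation}

\step5 {\it The lifespan is finite.} Suppose that $T^*>t\doteq2\ve/\kappa$ for arbitrarily small $\ve$. By \eqref{tip}, the point
$z_1=-1-E(t,-1)$ satisfies $|z_1+1|\leq C\ve$ and $|z_1|=1-\ve+o(\ve)$. The circle $|z-z_1|=\ve/2$ lies in $\DD$, and on it
$$|F(t,z)-(z-z_1)|=|E(t,z)-E(t,-1)|\leq C\ve\|E'\|_\infty=o(\ve).$$
By Rouch\'e's theorem, $F(t,\cdot)$ has a zero in $\DD$. This is impossible for a conformal map. Hence $T^*\leq2\ve/\kappa<\tau$ for all small $\ve$.
Fix such an $\ve$. Steps 2 and 3 now apply on all of $[0,T^*)$, and they prove (i).

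\step6 {\it The limit is a cusp.} As $t\to T^*$, $|F|$ converges in $L^2$ and $F$ is bounded in $\A^4$. By our normalization, $F$ converges in $\A^3$
to some $F^*$, and $\Phi_t$ converges to its primitive $\Phi^*$. By Hurwitz's theorem, the convex open set $F^*(\DD)$ does not contain $0$. For
distinct $z,z'\in\ov\DD$ we therefore have
$$\frac{\Phi^*(z)-\Phi^*(z')}{z-z'}=\int_0^1F^*\big(z'+s(z-z')\big)\dd s\neq0 .$$
So $\Phi^*$ is injective. Since $\Phi_t$ parametrizes the boundary by material points, alternative (b) fails, and (a) must hold.

If $F^*$ had no zero on $\partial\DD$, the maps $\Phi_t$ would stay in one set $\I(K,N)$ over the reference domain $\DD$. Then \eqref{Vb}, applied with the
bounded densities $m(t,\cdot)$, would bound $\nabla\bfv$, contradicting (a). Thus $F^*$ has a zero on $\partial\DD$. It is unique and simple, because
$|(F^*)'-1|\leq1/2$. This proves (ii).

Finally, at a boundary point where $|F|$ is minimal, $zF'/F$ is real and nonpositive, while $|F'|\geq1/2$. The curvature there equals
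$$\frac1{|F|}\re\Big(1+\frac{zF'}F\Big)~\leq~\frac1{|F|}\Big(1-\frac1{2|F|}\Big),$$
which tends to $-\infty$. This proves (iii).
\end{pf}

\section{Examples}\label{s:ex}

\noindent{\bf Example 1.} Lipschitz continuity of $g$ cannot be weakened to H\"older continuity. Let $\Omega_0$ have its barycenter at the origin, and
let $w_0\equiv1$. As in \cite[Example 2]{BL}, every solution of
$$\omega'=-g(\omega)\,\omega,\qquad\omega(0)=1,$$
gives a normalized solution $\Lambda^t(x)=\omega(t)^{-1/d}x$, with $u=w=\omega(t)$. For $g(u)=|u|\,|1-u|^\beta$, with any $0<\beta<1$, this ODE has
infinitely many solutions, so uniqueness fails.

\medskip\noindent{\bf Example 2.} Let $g(u)=u$. Then (A2) is necessary for the initial velocity to be of class $\C^{1,\alpha}$. Indeed, in that case
$u=\dv\bfv\in\C^{0,\alpha}$. For small $r$, let $\zeta$ be a cutoff in $B(x,2r)$, equal to $1$ on $B(x,r)$, and let $s$ be the supremum of $u$ on the larger ball.
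Testing the equation for $u$ with $\zeta^2(s-u)\geq0$ gives $\int\zeta^2|\nabla u|^2\leq Cr^{d-2+2\alpha}$. Testing it with $\zeta^2$ then gives
$\mu_0(B(x,r))\leq Cr^{d-2+\alpha}$.

On the other hand, (A2) holds for every nonnegative density in $L^p$ with $p\geq d/(2-\alpha)$. It also holds for the surface measure of a compact Lipschitz
hypersurface in $\ov\Omega_0$, such as $\partial\Omega_0$ itself.

\medskip\noindent{\bf Example 3.} If $g\equiv c$ on $[0,\infty)$, the solution is the dilation by $e^{ct/d}$ about the barycenter, and it exists for all
times. Together with Theorem~\ref{t:splash}, this shows that for $g\in\C^2$, in any dimension $d\geq2$, all solutions are global if and only if $g$ is constant on
$[0,\infty)$.

\end{document}
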